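\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Symmetric isostatic frameworks by vertex deletion]{Symmetric isostatic frameworks in the $\ell^1$ and $\ell^\infty$ planes by vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Kitson and Schulze which determines the graphs that have a symmetric isostatic placement in the $\ell^1$ or $\ell^\infty$ plane. One induction, in which an orbit of vertices is deleted and then put back, replaces the construction schemes for the four cyclic symmetry types. The same argument realises any prescribed symmetric pair of spanning trees which meets the fixed-edge conditions, and it covers the dihedral groups.
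\end{abstract}

\maketitle

\section{Introduction}

Laman's theorem \cite{Laman} describes the graphs whose generic bar-joint frameworks in the Euclidean plane are minimally rigid, or \emph{isostatic}. Versions for frameworks with a symmetry of order two or three are due to Schulze \cite{Sch1,Sch2}. When the unit ball of the norm is a quadrilateral, as it is for $\ell^1$ and $\ell^\infty$, rigidity is governed by a colouring. Each bar takes one of two colours according to its direction, and Kitson and Power \cite{KP} showed that the framework is isostatic exactly when both colour classes are spanning trees. The difficulty therefore lies in finding a placement which induces such a colouring.

For symmetric frameworks, Kitson and Schulze derived necessary counts in \cite{KS1} and proved Theorem~\ref{main} below in \cite{KS2}. Their proof of (A) builds the graph from a wheel by four kinds of extension, using an analysis of the neighbourhoods of $3$-valent vertices, and then finds a placement for each extension. Part (C) is reduced to the same scheme. Parts (B) and (D), which are treated in outline, need further schemes. The closest later work is that of Clinch and Kitson \cite{CK}. They proved that any given decomposition into two spanning trees is induced by a placement, using Henneberg moves on coloured multigraphs, and they adapted this method to symmetric decompositions.

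This article gives one proof for all four parts. The induction is carried out in Section~\ref{sec:real}, and Section~\ref{sec:frame}, which also recalls the terminology of rigidity, deduces the theorem. A \emph{tree decomposition} of a graph $G$ is a pair $(T_1,T_2)$ of edge-disjoint spanning trees with union $G$.

\begin{theorem}[Kitson and Schulze]\label{main}
Equip $\bR^2$ with a norm whose unit ball $\cP$ is a quadrilateral. Let $\theta$ be an action of $\bZ_n=\langle\gamma\rangle$ on a finite simple graph $G$, where $n=2$ in {\rm(A)--(C)} and $n=4$ in {\rm(D)}. In each part, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item For some representation $\tau:\bZ_n\to\GL(\bR^2)$ with $\tau(\gamma)$ of the stated type, $G$ has a well-positioned isostatic placement which is symmetric with respect to $\theta$ and $\tau$.
\item $G$ has a tree decomposition $(T_1,T_2)$ and the stated conditions hold.
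\end{enumerate}
\begin{enumerate}[\rm(A)]
\item Type: a reflection preserving the facets of $\cP$.\\
Conditions: $\gamma$ preserves each tree and fixes no edge.
\item Type: a reflection swapping the facets of $\cP$.\\
Conditions: $\gamma$ exchanges the trees and fixes no edge.
\item Type: a half-turn.\\
Conditions: $\gamma$ preserves each tree and fixes zero or two edges.
\item Type: a quarter-turn.\\
Conditions: $\gamma$ exchanges the trees and $\gamma^2$ fixes zero or two edges.
\end{enumerate}
\end{theorem}

The proof deletes the orbit of a vertex $v$ of degree at most three and adds no edge in its place. The only real obstacle to putting $v$ back arises when $v$ has neighbours $a,b$ in one tree and $c$ in the other, and $c$ has been placed between $a$ and $b$. The deletion has disconnected the first tree, and sliding the pieces far apart removes the obstacle without changing any colour. Graph extensions, special base graphs and parallel edges are not needed. Nor does the group have to be cyclic, so the argument also settles the case of $\cC_{2v}$, which was left open in \cite{KS2} (see Theorem~\ref{general}).

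Some ingredients are borrowed. Translating one side of a cut in a colour class is the device behind \cite[Proposition 4.3]{KP}, and small translations of sets of vertices are used in \cite{CK}. The sliding motion is a form of parallel redrawing (see \cite{Whi}). The subdivision of the two edges fixed by a half-turn comes from \cite{KS2}. The only result on rigidity quoted without proof is that trivial flexes are translations.

\section{Realisation of symmetric tree decompositions}\label{sec:real}

A vector $(x,y)\in\bR^2$ has \emph{colour $1$} if $|x|>|y|$ and \emph{colour $2$} if $|y|>|x|$. Its \emph{height} is $y$. The standard basis vectors are $e_1,e_2$. Having colour $i$ is an open condition, and if $z$ has colour $i$ then so does $d+tz$, for any fixed $d$ and all large $|t|$.

Let $D$ be the group of the eight symmetries of the square $[-1,1]^2$. The maps $\pm I$ and the reflections in the axes preserve colours, and form an abelian normal subgroup. The two quarter-turns and the reflections in the lines $y=\pm x$ swap colours. Throughout, $\Gamma$ is a subgroup of $D$ acting on a finite simple graph $G=(V,E)$, and $\Gamma_0$ is its colour-preserving subgroup.

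\begin{definition}
A tree decomposition $(T_1,T_2)$ of $G$ is \emph{compatible} if the elements of $\Gamma_0$ preserve each tree and the other elements of $\Gamma$ exchange the trees. Given such a decomposition, a \emph{realisation} of a $\Gamma$-invariant set $U\subseteq V$ is an injective map $p=(p_1,p_2):U\to\bR^2$ such that
\begin{enumerate}[(i)]
\item $p(gu)=gp(u)$ for all $g\in\Gamma$ and $u\in U$, and
\item $p(u)-p(w)$ has colour $i$ whenever $u,w\in U$ and $uw\in T_i$.
\end{enumerate}
A \emph{root} is a vertex $o$ fixed by $\Gamma$ such that no other vertex is fixed by an element of $\Gamma_0\setminus\{I\}$.
\end{definition}

For the rest of this section, fix a compatible decomposition $(T_1,T_2)$.

\begin{lemma}\label{orbit}
Let $o$ be a root and let $v\neq o$.
\begin{enumerate}[\rm(i)]
\item The stabiliser of $v$ is trivial or is generated by a colour-swapping reflection.
\item If $v$ is adjacent to $gv$, where $g\in\Gamma$, then $g$ is a quarter-turn and the stabiliser of $v$ is trivial.
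\end{enumerate}
\end{lemma}

\begin{proof}
The stabiliser meets $\Gamma_0$ trivially and $\Gamma_0$ has index at most two, which gives (i). If $g\in\Gamma_0$ then, in each tree, $v$ and $gv$ are equally far from $o$ and so are not adjacent. A colour-swapping reflection $g$ would fix the edge $v(gv)$ while moving it to the other tree. So $g$ is a quarter-turn. If a reflection $r\in\Gamma$ fixed $v$ then $gv=(gr)v$, and the same argument would make the reflection $gr$ a quarter-turn.
\end{proof}

\subsection{Two placement lemmas}

The first lemma finds a position for a new vertex. The second moves the old vertices so that the first can be applied.

\begin{lemma}\label{interval}
Let $a=(a_1,a_2)$ and $c=(c_1,c_2)$ be distinct points. Suppose that $h\neq c_2$ and that $a_2$ lies in the closed interval with ends $h$ and $c_2$. Then infinitely many points $z$ of height $h$ are such that $z-a$ has colour $1$ and $z-c$ has colour $2$.
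\end{lemma}

\begin{proof}
The point $z=(x,h)$ is suitable when $x$ lies in the non-empty open interval $|x-c_1|<|h-c_2|$ and outside the closed interval $|x-a_1|\leq|h-a_2|$. If $a_2\neq c_2$ then the second interval is shorter than the first. If $a_2=c_2$ then they have equal lengths and different centres. In both cases the suitable values of $x$ form a non-empty open set.
\end{proof}

\begin{lemma}\label{slide}
Let $v$ be a vertex with trivial stabiliser and let $U\subseteq V\setminus\{v\}$ be $\Gamma$-invariant. Let $a,b,c\in U$, where $va$ and $vb$ are distinct edges of $T_1$. If $U$ has a realisation, then it has one in which $a$ and $b$ have different heights and the height of $c$ is not strictly between them.
\end{lemma}

\begin{proof}
Let $B$ be the vertex set of the component of $T_1-vb$ which contains $b$. Writing $1_X$ for the indicator function of a set $X$, define
\[
q:V\to\bZ^2,\qquad q(u)=\sum_{g\in\Gamma}1_{gB}(u)\,ge_2 .
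\]
Reindexing the sum shows that $q(gu)=gq(u)$ for all $g\in\Gamma$.

Let $uw\in T_i$ and consider the contribution of an element $g$ to $q(u)-q(w)$. If $gT_1=T_i$ then $gB$ is a component of $T_i-g(vb)$, so the contribution is zero unless $uw=g(vb)$. If $gT_1\neq T_i$ then $ge_2=\pm e_i$. Hence
\begin{equation}\label{parallel}
\text{the contribution of $g$ is a multiple of $e_i$, unless $uw=g(vb)$.}
\end{equation}

Let $p$ realise $U$. No edge $g(vb)$ has both ends in $U$. So, by \eqref{parallel}, replacing $p$ with $p+tq$ adds a fixed multiple of $te_i$ to the vector of each edge of $T_i$ inside $U$. This vector is therefore unchanged, or has colour $i$ for all large $|t|$. Also, $p+tq$ is injective on $U$ for all but finitely many $t$. Thus $p+tq$ realises $U$ whenever $|t|$ is large.

Since $a$ and $b$ are outside the orbit of $v$, an equality $g(vb)=va$ or $g(vb)=vb$ forces $gv=v$, and so $g=I$. Applying \eqref{parallel} to $va$ and $vb$ now gives $q_2(a)=q_2(v)$ and $q_2(b)=q_2(v)+1$. In particular, $a$ and $b$ have different heights under $p+tq$ when $|t|$ is large. With $k=q_2(c)-q_2(a)\in\bZ$, the height of $c$ exceeds those of $a$ and $b$ by
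\[
\alpha+kt\qquad\text{and}\qquad \beta+(k-1)t
\]
respectively, for some constants $\alpha,\beta$. If $k\notin\{0,1\}$ then the product of these two numbers is a quadratic in $t$ with positive leading coefficient. Otherwise it is $\alpha(\beta-t)$ or $(\alpha+t)\beta$. In every case it is non-negative on a half-line. Choose $t$ far along this half-line.
\end{proof}

\subsection{The induction}

\begin{theorem}\label{rooted}
If there is a root, then $V$ has a realisation.
\end{theorem}

\begin{proof}
Let $o$ be a root. It will be shown by induction on $|U|$ that every $\Gamma$-invariant set $U$ containing $o$ has a realisation. For $U=\{o\}$ take $p(o)=0$. Otherwise let $m=|U\setminus\{o\}|\geq1$. From now on, neighbours and degrees refer to the subgraph induced on $U$. Each tree has at most $m$ edges inside $U$ and at most $m-1$ inside $U\setminus\{o\}$. So the degrees of the vertices in $U\setminus\{o\}$ sum to at most $4m-2$, and one of these vertices, $v$, has degree at most three. Let $p$ realise $U'=U\setminus\Gamma v$.

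Let $L$ be the subspace of $\bR^2$ fixed by the stabiliser of $v$. By Lemma~\ref{orbit}, it is the plane or one of the lines $y=\pm x$. For $z\in L$, extend $p$ to $U$ by setting $p(gv)=gz$. Call $z$ \emph{good} if the edges at $v$ receive the correct colours. By compatibility, all edges meeting $\Gamma v$ then do. The good points form an open subset of $L$. The extension is injective unless $z\in p(U')$ or $z$ is fixed by an element of $\Gamma$ outside the stabiliser of $v$. This excludes only finitely many points and proper subspaces of $L$. It is therefore enough to find one good point, for some realisation $p$ of $U'$.

\smallskip
\textbf{Case (1)} Suppose that $v$ is fixed by a colour-swapping reflection $r\in\Gamma$. Then $r$ pairs the edges of $T_1$ at $v$ with those of $T_2$, so $v$ has degree $0$ or $2$. In the first case every point of $L$ is good. In the second the edges are $va\in T_1$ and $v(ra)\in T_2$, with $a\in U'$ by Lemma~\ref{orbit}(ii). As $a\neq ra$ and $p$ is injective, $p(a)\notin L$. Let $z$ be the point of $L$ with the same height as $p(a)$. Then $z-p(a)$ has colour $1$, and its image $z-p(ra)$ under $r$ has colour $2$.

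\smallskip
\textbf{Case (2)} Suppose that $v$ has a neighbour in $\Gamma v$. By Lemma~\ref{orbit}(ii), $L=\bR^2$ and the neighbours in $\Gamma v$ are the two distinct vertices $gv$ and $g^{-1}v$, where $g(x,y)=(-y,x)$. The edges to them lie in one orbit, so only $v(gv)$ needs attention. There is at most one further edge $vw$, and $w\in U'$. For $z=(x,y)$, the vector $z-gz=(x+y,\,y-x)$ has colour $1$ if $xy>0$ and colour $2$ if $xy<0$. Hence one of the four points $z_0=(2,\pm1),(1,\pm2)$ is such that $z_0-gz_0$ has the colour required for $v(gv)$, and $z_0$ has the colour required for $vw$ if that edge exists. A large multiple of $z_0$ is good.

\smallskip
\textbf{Case (3)} In the remaining case, $v$ has trivial stabiliser and all its neighbours are in $U'$. If all edges at $v$ lie in one tree $T_i$, then a large multiple of $e_i$ is good. Otherwise, after exchanging the two coordinates and the two trees if necessary, $v$ has exactly one edge $vc$ in $T_2$, and one or two edges in $T_1$.

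If $va$ is the only edge in $T_1$, apply Lemma~\ref{interval} to $p(a)$ and $p(c)$, with any $h$ which satisfies its hypothesis. If there are two edges $va,vb\in T_1$, choose $p$ as in Lemma~\ref{slide}, and name $a$ and $b$ so that $b$ is the farther from $c$ in height. Then Lemma~\ref{interval} applies to $p(a)$ and $p(c)$ with $h=p_2(b)$. Any point $z\neq p(b)$ which it provides is good, because $z-p(b)$ is horizontal.
\end{proof}

\section{Symmetric frameworks in $(\bR^2,\|\cdot\|_\cP)$}\label{sec:frame}

The terminology is that of \cite{KS1,KS2}. A \emph{placement} of $G$ is an injective map $p:V\to\bR^2$, and $(G,p)$ is a \emph{framework}. It is \emph{symmetric} with respect to an action $\theta$ and a representation $\tau$ by linear isometries if $p(\theta(g)v)=\tau(g)p(v)$ for all $g$ and $v$. A reflection, half-turn or quarter-turn is a linear isometry which has the usual matrix of such a map in some basis. It \emph{preserves the facets} if it maps each facet $F$ of $\cP$ to $\pm F$, and \emph{swaps} them otherwise.

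The framework is \emph{well-positioned} if each edge points into the relative interior of a facet. The map sending a placement to its list of edge lengths is then differentiable at $p$, and the kernel of its derivative consists of the \emph{infinitesimal flexes}. A flex is \emph{trivial} if it is the initial velocity of a continuous rigid motion of the whole plane. The framework is \emph{isostatic} if all its flexes are trivial and this fails when any edge is removed. In a finite-dimensional real normed space with finitely many linear isometries, the trivial flexes are exactly the constant maps on $V$. This is a standard consequence of the Mazur--Ulam theorem \cite[Lemma 2.5]{KP}.

These notions are unaffected by a linear change of coordinates, and $\cP$ is a parallelogram centred at the origin. So it may be assumed that $\cP=[-1,1]^2$. The group of linear isometries is then $D$, preserving facets means preserving colours, and a framework is well-positioned when every edge has a colour. The next lemma is due to Kitson and Power \cite{KP}; its proof is included for completeness.

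\begin{lemma}\label{trees}
A well-positioned framework $(G,p)$ is isostatic if and only if its two colour classes form a tree decomposition of $G$.
\end{lemma}

\begin{proof}
Near $p$, the length of an edge $uw$ of colour $i$ is $\pm(p_i(u)-p_i(w))$, with a constant sign. So $f=(f_1,f_2):V\to\bR^2$ is a flex exactly when each $f_i$ is constant along the edges of colour $i$. All flexes are therefore constant exactly when each colour class is a connected graph on $V$. The framework is minimal with this property exactly when both classes are trees.
\end{proof}

\begin{lemma}\label{fixed}
Let $s$ be an automorphism of $G$ with $s^2=1$ which preserves both trees of a tree decomposition, and suppose that $s$ fixes exactly $k$ vertices. Then $k\neq2$, and $s$ fixes exactly $|k-1|$ edges of each tree. These edges are reversed if $k=0$ and are fixed pointwise if $k>0$.
\end{lemma}

\begin{proof}
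Let $T$ be either tree. If $k>0$ then $s$ preserves distances in $T$ from a fixed vertex, so it reverses no edge. It also fixes pointwise the path joining any two fixed vertices. So the fixed edges of $T$ form a tree on the $k$ fixed vertices. If $k=2$ then the same edge would lie in both trees. If $k=0$ then the centre of $T$ is an edge, which $s$ reverses. The two sides of this edge are exchanged, so no other edge of $T$ is fixed.
\end{proof}

\subsection{Proof of the main result}

Theorem~\ref{main} is the cyclic case of the following statement.

\begin{theorem}\label{general}
Let a subgroup $\Gamma$ of $D$ act on a finite simple graph $G$. Then $G$ has a well-positioned, isostatic, $\Gamma$-symmetric placement if and only if
\begin{enumerate}[\rm(i)]
\item $G$ has a compatible tree decomposition, and
\item no reflection in $\Gamma$ fixes an edge and, if $-I\in\Gamma$, then $-I$ fixes zero or two edges.
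\end{enumerate}
When {\rm(ii)} holds, every compatible decomposition is the colouring of such a placement.
\end{theorem}

\begin{proof}
Suppose that $p$ is such a placement. Its colour classes form a tree decomposition by Lemma~\ref{trees}, and symmetry makes this decomposition compatible. A colour-swapping reflection cannot fix an edge. If a colour-preserving reflection $r$ fixed an edge then, by Lemma~\ref{fixed}, it would fix an edge in each tree, and would reverse both or neither. These two edges would be parallel to the same eigenline of $r$ and so would have the same colour, which is false. Finally, $p$ is injective, so $-I$ fixes at most one vertex. By Lemma~\ref{fixed} it fixes zero or two edges.

Conversely, assume (ii) and let $(T_1,T_2)$ be compatible. By Lemma~\ref{trees} it suffices to find a realisation of $V$. By Lemma~\ref{fixed}, each reflection in $\Gamma_0$ fixes exactly one vertex, and $-I$, if present, fixes at most one. This leaves three cases, in each of which a root is found or added.

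\smallskip
\textbf{Case (1)} Some $s\in\Gamma_0\setminus\{I\}$ fixes a vertex $o$. Since $o$ is the only vertex fixed by $s$ and $\Gamma_0$ is abelian, $\Gamma_0$ fixes $o$. So $o$ is the unique fixed vertex of every element of $\Gamma_0\setminus\{I\}$. As $\Gamma_0$ is normal, $\Gamma$ fixes $o$. Thus $o$ is a root and Theorem~\ref{rooted} applies.

\smallskip
\textbf{Case (2)} $\Gamma_0=\{\pm I\}$ and $-I$ fixes no vertex. Then $-I$ reverses exactly one edge $u_iw_i$ of each tree $T_i$. These two edges have no common end, being distinct orbits of $-I$, and $\Gamma$ permutes them because $-I$ is central. Add a vertex $o$ fixed by $\Gamma$, and replace $u_iw_i$ in $T_i$ by $u_io$ and $ow_i$, for $i=1,2$. The result is a compatible decomposition of a simple graph with root $o$, so Theorem~\ref{rooted} gives a realisation $p$. Here $p(o)=0$ and $p(w_i)=-p(u_i)$, so $p(u_i)-p(w_i)=2(p(u_i)-p(o))$ has colour $i$. Hence the restriction of $p$ to $V$ realises the original decomposition.

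\smallskip
\textbf{Case (3)} $\Gamma_0=\{I\}$. Any vertex fixed by $\Gamma$ is now a root. If there is none, then $\Gamma=\{I,r\}$ for a colour-swapping reflection $r$. Choose a vertex $u$ and add a fixed vertex $o$, with $ou\in T_1$ and $o(ru)\in T_2$. Apply Theorem~\ref{rooted} and then delete $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In each part $\tau(\gamma)$ has order $n$, so $\tau$ identifies $\bZ_n$ with a subgroup $\Gamma$ of $D$. All four types occur, since $\tau(\gamma)$ may be taken to send $(x,y)$ to $(-x,y)$, $(y,x)$, $(-x,-y)$ or $(-y,x)$ respectively. The map $\tau(\gamma)$ preserves colours in (A) and (C), and swaps them in (B) and (D). So the stated condition on the trees is precisely compatibility. The stated condition on fixed edges is Theorem~\ref{general}(ii); note that in (D) the group contains no reflection and $\tau(\gamma^2)=-I$. Both implications now follow from Theorem~\ref{general}.
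\end{proof}

Theorem~\ref{general} also applies to the two subgroups of $D$ of type $\cC_{2v}$, and to $D=\cC_{4v}$ itself. The following example shows that all three occur.

\begin{example}
Take the origin and the eight points $(\pm2,\pm1)$, $(\pm1,\pm2)$ as vertices. Let $T_1$ be the union of the four paths $(0,0),\,(2\epsilon,\delta),\,(-\epsilon,2\delta)$ with $\epsilon,\delta\in\{1,-1\}$, and let $T_2$ be its reflection in the line $y=x$. Each $T_i$ is a spanning tree whose edges have colour $i$. So the framework, shown in Figure~\ref{fig}, is isostatic, and it is symmetric under all of $D$.
\end{example}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[very thick,scale=0.75]
\foreach \sx in {1,-1}{\foreach \sy in {1,-1}{
  \draw[lightgray] (0,0)--(\sx,2*\sy)--(2*\sx,-1*\sy);}}
\foreach \sx in {1,-1}{\foreach \sy in {1,-1}{
  \draw (0,0)--(2*\sx,\sy)--(-1*\sx,2*\sy);}}
\foreach \sx in {1,-1}{\foreach \sy in {1,-1}{
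  \filldraw[fill=white] (2*\sx,\sy) circle (3pt);
  \filldraw[fill=white] (\sx,2*\sy) circle (3pt);}}
\filldraw[fill=white] (0,0) circle (3pt);
\end{tikzpicture}
\caption{An isostatic framework in the $\ell^\infty$ plane with the full symmetry of the square. The tree $T_1$ is black and $T_2$ is grey.}
\label{fig}
\end{figure}

\end{document}
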